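\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lor}{\mathcal L_+^\uparrow}
\newcommand{\Vp}{\overline{V}_+}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Modular Localization in Spacelike Cones]
{Modular Localization in Spacelike Cones:\\ a Direct Proof}
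\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brunetti, Guido and Longo on the
standard, intersection and type III$_1$ factor properties of spacelike
cones in positive energy representations of the Poincar\'e group. A total
set of localized vectors is written down as an absolutely convergent
integral over the Lorentz group. The same vectors reduce the intersection
property to Holmgren's theorem. The factor property and the type come from
the spectrum condition and the monotonicity of the arctangent. The
representation is never decomposed, and all masses, spins and spacetime
dimensions are treated at once.
\end{abstract}
\maketitle

\section{Introduction}

Wigner's description of a particle speaks of symmetry and says nothing
about position. Brunetti, Guido and Longo \cite{BGL} showed that a notion
of localization is nevertheless contained in it. Read as a definition, the
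Bisognano--Wichmann relations attach a real subspace $\cK_W$ of the
representation space to every wedge $W$, and smaller regions are reached by
taking intersections. Nothing in this definition tells us that the
intersections are non-zero. The main theorem of that paper,
\cite[Theorem 4.4]{BGL}, establishes three properties of the space
$\cK_\cC$ of a spacelike cone $\cC$, when the energy is positive:
\begin{enumerate}
\item $\cK_\cC$ is standard.
\item Any family of wedges which cuts out $\cC$ also cuts out $\cK_\cC$.
\item In the absence of invariant vectors, the second quantization of
$\cK_\cC$ is a factor of type III$_1$.
\end{enumerate}

The original proof disintegrates the representation and restricts the
irreducible components to the Lorentz group. Mackey's theory then permits a
comparison of continuous spin with finite spin, where one appeals to
results on free fields \cite{Ar,FG1}. Point 1 has since been obtained in
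two further ways. Mund, Schroer and Yngvason \cite{MSY} construct
string-localized fields for irreducible representations in dimensions three
and four. Morinelli and Neeb \cite{MN} (see also \cite{Ne}) deduce it from
the nets on de Sitter space of Frahm, Neeb and \'Olafsson \cite{FNO}. These
rest on the Kr\"otz--Stanton extension theorem and on the control of
boundary values at the crown domain, cf.\ also \cite{Si,BN}. For points 2
and 3, in this generality, we know of no treatment besides \cite{BGL}.

In this note the three points are proved with no classification,
disintegration or free field theory. For point 1 we consider the vectors
\[
\int_{\cL_+}U(g)\bigl[\hat f(gp)\,Q(g)\,v\bigr]\,dg ,
\]
where $f$ is a test function, $p$ a timelike vector, $Q$ a polynomial and
$v$ a vector of bounded energy. As $\hat f$ decays rapidly, the integral
converges in every representation. If $f$ is supported in $\cC$, the Tomita
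operator of each wedge containing $\cC$ just exchanges the contributions of
the two components of the proper Lorentz group $\cL_+$. Isotony for wedges
is a by-product. As functions of $f$ these vectors solve the Klein--Gordon
equation, whatever $U$ is, so that point 2 becomes a question of unique
continuation.

Point 3 does not involve the Lorentz group. If $\xi$ is in the centre of
$\cK_\cC$, the momentum component $a\cdot P$ is symmetrically distributed
in the state $\xi$ for each direction $a$ of the cone. But tilting $a$
towards the future strictly increases $a\cdot P$, so $\xi=0$. The same
observation gives the type. The precise hypothesis of point 3 is discussed
in Remark \ref{rem:null}.

Several ingredients are borrowed. The contour shift is that of Bisognano
and Wichmann \cite{BW}, and the density argument is that of Reeh and
Schlieder. Averages of analytic functions of a string direction over orbits
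of the little group occur in the intertwiners of \cite{MSY}, which are the
closest precedent for our formula. The first step of Lemma \ref{lem:kg} is
a form of Borchers' double cone theorem \cite{Bo1}. The idea of reading the
type from a semigroup of translations goes back to Driessler \cite{Dr} and
Longo \cite{Lo1}, who use lightlike translations; these are not available
for a general cone. We have not found the above integral, nor Lemma
\ref{lem:energy}, in the literature.

\section{Preliminaries}

We work on Minkowski space $\R^d$, $d\ge2$, with the form
$x\cdot y=x^0y^0-\sum_{j\ge1}x^jy^j$, extended bilinearly to $\mathbb C^d$.
We write $V_+$ for the open forward cone, $e_0=(1,0,\dots,0)$, and
$|\cdot|$ for the Euclidean norm. Let $U$ be a strongly continuous
representation of the proper Poincar\'e group on a Hilbert space
$\cH\ne\{0\}$, unitary on the orthochronous elements and anti-unitary on
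the others. Scalar products are linear on the right. Translations are
$U(a)=e^{ia\cdot P}$, and $E=P^0$. We assume \emph{positive energy}: the
joint spectrum of $P$ lies in $\Vp$.

A closed real subspace $\cK\subset\cH$ is \emph{cyclic} if $\cK+i\cK$ is
dense, and \emph{standard} if in addition $\cK\cap i\cK=\{0\}$. Its
symplectic complement is
$\cK'=\{\eta:\Im(\eta,\xi)=0\ \ \forall\xi\in\cK\}$. Standard subspaces are
the fixed point spaces of Tomita operators $S=J\De^{1/2}$. The space $\cK'$
is fixed by $S^*=J\De^{-1/2}$, and $\ker(\De-1)$ is the complex span of
$\cK\cap\cK'$; see \cite{Lo2} for these elementary facts. We denote by
$\cR(\cK)$ the von Neumann algebra generated on the Bose Fock space by the
Weyl operators of the vectors of $\cK$.

The wedges are the Poincar\'e transforms of $W_1=\{x:x^1>|x^0|\}$. The
boosts and the reflection of $W_1$ act on $(x^0,x^1)$ by
\[
\La(t)=\begin{pmatrix}\cosh2\pi t&-\sinh2\pi t\\
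-\sinh2\pi t&\cosh2\pi t\end{pmatrix},\qquad R=\La(\pm i/2)=-1,
\]
and trivially on the other coordinates. Those of the other wedges are
obtained by conjugation with proper orthochronous transformations, and by
$\La_{W'}(t)=\La_W(-t)$, $R_{W'}=R_W$, where $W'$ is the open causal
complement of $W$. Following \cite{BGL}, one sets
\[
\De_W^{it}=U(\La_W(t)),\qquad J_W=U(R_W),\qquad
\cK_W=\ker(J_W\De_W^{1/2}-1).
\]
By construction $\cK_W$ is standard, $\cK_{W'}=\cK_W'$ and
$U(g)\cK_W=\cK_{gW}$.

Let $W^0$ be the translate of $W$ whose edge contains the origin. It is an
open convex cone, and $(W')^0=(W^0)'=-W^0$. On the strip
$\Sigma=\{z:-\frac12\le\Im z\le0\}$ we have
\begin{equation}\label{eq:tube}
\Im\La_{W^0}(z)x\in\Vp,\qquad x\in W^0,\ z\in\Sigma ,
\end{equation}
since for $W_1$ one finds
$\Im\La(-i\theta/2\pi)x=\sin\theta\,(x^1,x^0,0,\dots,0)$.

By a \emph{spacelike cone} we mean any translate $\cC$ of a non-empty open
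convex cone which is contained in some wedge. This includes the cones
spanned by double cones, and the wedges themselves. We put
\[
\cK_\cC=\bigcap_{W\supset\cC}\cK_W .
\]
If $\cC$ has its apex at the origin and $\cC\subset W$, then
\begin{equation}\label{eq:apex}
\cC\subset W^0\subset W,\qquad W'\subset (W')^0 .
\end{equation}
Indeed, write $W=W^0-b$. For $x\in\cC$ and $\eps>0$ we have
$x+\eps b\in W^0$, so the open set $\cC$ lies in $W^0$. Moreover
$0\in\overline W$ gives $b\in\overline{W^0}$, whence the other two
inclusions.

We shall use three published results, none of which refers to a group
representation.
\begin{itemize}
\item[{\bf (A)}] If a tempered distribution is supported in $\Vp$ and its
Fourier transform vanishes on a non-empty open set, it is zero
\cite[Chapter 2]{SW}.
\item[{\bf (B)}] (Holmgren.) Let $X_1\subset X_2$ be open convex sets such
that each null hyperplane meeting $X_2$ meets $X_1$. A distribution
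solution of $(\Box+m^2)u=0$ on $X_2$ which vanishes on $X_1$ is zero
\cite[Theorem 8.6.8]{Ho}.
\item[{\bf (C)}] If $\cK$ is standard and $1$ belongs to the spectrum of
its modular operator without being an eigenvalue, then $\cR(\cK)$ is a
factor of type III$_1$ \cite{FG2}.
\end{itemize}
The last one serves, as in \cite{BGL}, only to translate a one-particle
statement to the Fock space.

\section{Localized vectors and inclusions of wedges}

For $m>0$ let $p=me_0$, and let $\cH_m$ be the spectral subspace of $E$ for
$[0,m/2]$. The union of the $\cH_m$ is dense. If $k$ is in the spectrum of
$P$ on $\cH_m$, then both $k$ and $p-k$ belong to $\Vp$.

Given a real $f\in C_c^\infty(\R^d)$, a real polynomial $Q$ in the entries
of a $d\times d$ matrix, and $v\in\cH_m$, define
\begin{equation}\label{eq:psi}
\psi(f)=\psi_{m,Q,v}(f)
=\int_{\cL_+}U(g)\bigl[\hat f(gp)\,Q(g)\,v\bigr]\,dg,
\qquad \hat f(q)=\int f(x)e^{ix\cdot q}dx ,
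\end{equation}
where $dg$ is Haar measure. The entries of $g$ are $O(|gp|)$, and the
proper map $g\mapsto gp$ sends $dg$ to an invariant measure on the
hyperboloid $q\cdot q=m^2$, which grows polynomially. So the integral
converges absolutely, and $\psi$ is a vector-valued distribution with
\begin{equation}\label{eq:kg}
(\Box+m^2)\psi=0 .
\end{equation}
For an open set $\cO$, let $\cN(\cO)$ be the closed real span of all the
vectors \eqref{eq:psi} with $\supp f\subset\cO$. The substitution
$g\to h^{-1}g$ shows that $U(h)\cN(\cO)=\cN(h\cO)$ for $h\in\Lor$.

\begin{Prop}\label{prop:loc}
$\cN(W\cap W^0)\subset\cK_W$ for every wedge $W$.
\end{Prop}

\begin{proof}
Write $W=W^0-b$, and let $\La,R,\De,J,S$ refer to $W^0$. Given
$\supp f\subset W\cap W^0$, we must show that $U(b)\psi(f)\in\cK_{W^0}$.
For a complex matrix $\gamma$ put
\[
F(\gamma)=Q(\gamma)\int f(x)\exp(ix\cdot\gamma p+ib\cdot\gamma P)\,v\,dx .
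\]
This is an entire function, because $P$ is bounded on $\cH_m$. From
$U(b)U(g)=U(g)e^{ib\cdot gP}$ we get
$U(b)\psi(f)=\int_{\cL_+}U(g)F(g)\,dg$.

Take $\gamma=\La(-z)g$ with $g\in\Lor$ and $z\in\Sigma$. If $x\in\supp f$,
then $x$ and $x+b$ lie in $W^0$. Hence, for $k$ in the spectrum of $P$ on
$\cH_m$, the number
\[
x\cdot\gamma p+b\cdot\gamma k
=\La(z)x\cdot g(p-k)+\La(z)(x+b)\cdot gk
\]
has non-negative imaginary part by \eqref{eq:tube}. The exponential in $F$
is thus a contraction on $\cH_m$, and integration by parts in $x$ gives
$\|F(\gamma)\|\le c_n|Q(\gamma)|(1+|\gamma p|)^{-n}$ for all $n$. So
$\|F(\La(-z)g)\|$ decays faster than any power of $|gp|$, uniformly for $z$
in compact subsets of $\Sigma$, and
\[
\Phi(z)=\int_{\Lor}U(g)F(\La(-z)g)\,dg
\]
is continuous on $\Sigma$ and holomorphic inside. For real $t$, invariance
of $dg$ gives $\Phi(t)=\De^{it}\Phi(0)$. Therefore
$\Phi(0)\in D(\De^{1/2})$ and $\De^{1/2}\Phi(0)=\Phi(-i/2)$. As
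$\La(i/2)=R$,
\[
S\Phi(0)=J\Phi(-i/2)=\int_{\Lor}U(Rg)F(Rg)\,dg
=\int_{\cL_+^\downarrow}U(g)F(g)\,dg .
\]
Thus $U(b)\psi(f)=\Phi(0)+S\Phi(0)$, a vector fixed by $S$.
\end{proof}

\begin{Prop}\label{prop:cyc}
$\cN(\cO)$ is cyclic for every non-empty open set $\cO$.
\end{Prop}

\begin{proof}
Let $\eta$ be orthogonal to $\cN(\cO)$, let $v\in\cH_m$, and put
$c(g)=(\eta,U(g)v)$. In $\psi_{m,Q,v}(f)-i\psi_{m,Q,iv}(f)$ the
anti-unitary contributions cancel, so
\[
\int_{\Lor}\hat f(gp)\,Q(g)\,c(g)\,dg=0,\qquad \supp f\subset\cO .
\]
By {\bf (A)}, the image of the measure $Qc\,dg$ under $g\mapsto gp$ is
zero. Choose $\chi\in C_c(\R^d)$ with $\chi(p)=1$. Then $\chi(gp)c(g)$ is a
continuous function of compact support on $\Lor$, orthogonal to every
polynomial $Q$. It vanishes by Weierstrass' theorem, and at $g=1$ this
reads $(\eta,v)=0$. Hence $\eta=0$.
\end{proof}

\begin{Cor}\label{cor:iso}
If $W=W^0$, then $\cK_W=\cN(W)$. For arbitrary wedges,
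$W\subset\tilde W$ implies $\cK_W\subset\cK_{\tilde W}$.
\end{Cor}

\begin{proof}
If $W=W^0$, then $\cN(W)\subset\cK_W$, and $\cN(W)+i\cN(W)$ is a dense
$\De_W^{it}$-invariant subspace of $D(\De_W^{1/2})$. It is therefore a core
for the Tomita operator, and $\cN(W)=\cK_W$. For the second claim we may
assume $W=W^0$ after a translation. Then $W\subset\tilde W\cap\tilde W^0$
by \eqref{eq:apex}, and Proposition \ref{prop:loc} applies.
\end{proof}

\begin{rem}
Isotony in turn forces the energy to be positive \cite[Theorem 3.4]{BGL}.
We do not need this, but the usual argument (cf.\ \cite{Bo2,Wi}) is short
enough to be recalled. Given a future null vector $l$, choose $W=W^0$ with
$\La_W(t)l=e^{-2\pi t}l$, so that $W+l\subset W$. For $\xi\in\cK_W$ and
$\eta\in\cK_W'$, isotony makes $c(s)=(\eta,U(sl)\xi)$ real for $s\ge0$. The
function $(\De_W^{i\bar z}\eta,U(l)\De_W^{iz}\xi)$ is bounded and
continuous on $\Sigma$ and holomorphic inside. With $s=e^{2\pi t}$, it
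equals $c(s)=\overline{c(s)}$ at $z=t$ and $\overline{c(-s)}$ at $z=t-i/2$.
Thus $\bar c$ has a bounded holomorphic extension to the lower half-plane,
and $c$ has only non-negative frequencies. Since $\cK_W$ and $\cK_W'$ are
total, $l\cdot P\ge0$.
\end{rem}

\section{Cyclicity, intersections and type for spacelike cones}

The intersection property will follow from a fact about classical waves.

\begin{Lemma}\label{lem:kg}
Let $\cC$ be a spacelike cone with apex $0$ which is the interior of
$\bigcap_iW_i$, for some wedges $W_i$. If a distribution solution of
$(\Box+m^2)u=0$ on $\R^d$ vanishes on every $W_i'$, then it vanishes on
$W'$ for every wedge $W\supset\cC$.
\end{Lemma}

\begin{proof}
The sets $H_i^\pm=\overline{W_i}\pm\Vp$ are closed half-spaces with null
boundary. Their intersection is $\overline{W_i}$ and their union is the
complement of $W_i'$. Put $F^\pm=\bigcap_iH_i^\pm$, so that
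$F^+\cap F^-=\overline\cC$. Fix $e\in\cC$; by \eqref{eq:apex}, $e\in W_i^0$
for all $i$.

\emph{Step 1: $\supp u\subset F^+\cup F^-$.} Let $z\notin H_i^+$ and
$z\notin H_j^-$. Then there are $y\in W_i'$ in the timelike future of $z$
and $x\in W_j'$ in its timelike past. For $s\ge0$ let $I_s$ be the segment
and $D_s$ the open double cone with end points $x-se$ and $y-se$. A null
hyperplane meeting $D_s$ meets $I_s\cap D_s$. So by {\bf (B)}, applied to
$D_s$ and a thin convex tube, $u$ vanishes on $D_s$ as soon as it vanishes
near $I_s$.

The end points of $I_s$ stay in $W_j'$ and $W_i'$, and $I_s\subset W_i'$
for large $s$. If $I_0$ met $\supp u$, there would be a largest $s_0$ for
which $I_{s_0}$ contains a point $w\in\supp u$. Not being an end point, $w$
would lie in $D_s$ for $s$ slightly larger than $s_0$, where $u$ vanishes.
Hence $I_0$ misses $\supp u$, and $u=0$ on $D_0\ni z$.

\emph{Step 2.} Let $z\in W'$. By Step 1 and time reflection symmetry, it
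remains to show that $z\notin\supp u$ when $z\in F^+$. Choose $y\in W'$ in
the timelike future of $z$, and put $Y=y-V_+$. This set misses
$\overline W\supset F^+\cap F^-$. So there is a solution $u_+$ on $Y$ which
equals $u$ off $F^-$ and vanishes off $F^+$.

The convex set $F^+\cap Y$ is bounded. Otherwise it contains a ray $z-sl$,
$s\ge0$, with $0\ne l\in\Vp$. Such a ray can remain in $H_i^+$ only if $l$
is the null normal of this half-space, and then $l\cdot e>0$ because
$e\in W_i^0$. Take $\lambda>0$ with $l\cdot(\lambda e-z)>0$. For large $s$
we get $z-sl\in\lambda e-V_+\subset F^-$, which is impossible in
$F^+\cap Y$.

Thus $u_+$ vanishes on $Y\cap\{x^0<-T\}$ for some $T$. Every null
hyperplane meeting $Y$ meets this set, so $u_+=0$ by {\bf (B)}. As
$z\notin F^-$, we conclude that $u$ vanishes near $z$.
\end{proof}

We turn to the factor property and the type, where only translations enter.

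\begin{Lemma}\label{lem:energy}
Let $\cC$ be a non-empty open cone with apex $0$, and $\cK$ a closed real
subspace with $U(a)\cK\subset\cK$ for all $a\in\cC$. If $\xi\in\cK$,
$\zeta\in D(E)$ and $\zeta-\xi\in\cK'$, then $\xi\in D(E^{1/2})$ and
$\|E^{1/2}\xi\|^2\le\Re(E\zeta,\xi)$.
\end{Lemma}

\begin{proof}
For $a\in\cC$ and $s\ge0$ we have $U(sa)\xi\in\cK$, hence
\[
(\xi,\sin(s\,a\cdot P)\xi)=\Im(\xi,U(sa)\xi)=\Im(U(-sa)\zeta,\xi)=:h(s).
\]
The spectrum condition gives $\zeta\in D(a\cdot P)$. So $h$ has a bounded
derivative, with $h(0)=0$ and $h'(0)=\Re(a\cdot P\,\zeta,\xi)$. Now
$\arctan x=\int_0^\infty e^{-t}\sin(tx)\,dt/t$, and the truncated integrals
$\int_\delta^\infty$ are bounded uniformly in $\delta$ and $x$. By
dominated convergence,
\[
\frac1\eps(\xi,\arctan(\eps\,a\cdot P)\xi)
=\int_0^\infty e^{-t}\,\frac{h(\eps t)}{\eps t}\,dt
\ \longrightarrow\ \Re(a\cdot P\,\zeta,\xi)\qquad(\eps\downarrow0).
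\]
Since $\cC$ is an open cone, we can choose $a\in\cC$ with $a+e_0\in\cC$.
Subtract the two corresponding limits. On the spectrum of $P$ the function
\[
\eps^{-1}\bigl[\arctan(\eps\,a\cdot k+\eps k^0)
-\arctan(\eps\,a\cdot k)\bigr]
\]
is non-negative and tends to $k^0$. The claim follows from Fatou's lemma.
\end{proof}

\begin{Prop}\label{prop:type}
Let $\cK$ be a standard subspace as in Lemma \ref{lem:energy}, and assume
that no non-zero vector is translation invariant. Then
$\cK\cap\cK'=\{0\}$ and $\cK+\cK'\ne\cH$.
\end{Prop}

\begin{proof}
By the spectrum condition, $\ker E=\{0\}$. So Lemma \ref{lem:energy} with
$\zeta=0$ gives $\cK\cap\cK'=\{0\}$.

Suppose that $\cK+\cK'=\cH$. The real-linear projection $\Pi$ onto $\cK$
along $\cK'$ is then bounded, and satisfies
$\Im(\Pi\zeta,\eta)=\Im(\zeta,\Pi\eta)$. By Lemma \ref{lem:energy} it maps
$D(E)$ into $D(E^{1/2})$.

If $\xi\in\cK$ and $\xi'\in\cK'$ belong to $D(E^{1/2})$, the function
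$a\mapsto\Im(\xi',U(a)\xi)$ is $C^1$ on $\R^d$ and vanishes on $\cC$. Its
gradient at $0$ is therefore zero; in particular
$\Re(E^{1/2}\xi',E^{1/2}\xi)=0$. It follows that, for $\zeta,\eta\in D(E)$,
\[
\Re(\Pi\zeta,E\eta)=\Re(E^{1/2}\Pi\zeta,E^{1/2}\Pi\eta)
=\Re(E\zeta,\Pi\eta).
\]
With $\zeta_t=e^{itE}\zeta$ and $\eta_t=e^{itE}\eta$ this gives
\[
\frac d{dt}\Im(\Pi\zeta_t,\eta_t)
=-\Re(E\zeta_t,\Pi\eta_t)+\Re(\Pi\zeta_t,E\eta_t)=0 .
\]
So $e^{itE}$ commutes with $\Pi$ and preserves $\cK$. Then
$(\xi',e^{itE}\xi)$ is real for all $t\in\R$, $\xi\in\cK$, $\xi'\in\cK'$.
Having only strictly positive frequencies, it vanishes. As $\cK$ is cyclic
we get $\cK'=\{0\}$, that is $\cK=\cH$, which is not standard.
\end{proof}

\begin{Thm}[Brunetti, Guido, Longo]\label{thm:main}
Let $U$ be an (anti-)unitary positive energy representation of the proper
Poincar\'e group in dimension $d\ge2$, and $\cC$ a spacelike cone.
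\begin{itemize}
\item[$(i)$] $\cK_\cC$ is standard.
\item[$(ii)$] If $W_i$ is any family of wedges such that $\cC$ is the
interior of $\bigcap_iW_i$, then $\cK_\cC=\bigcap_i\cK_{W_i}$.
\item[$(iii)$] If no non-zero vector is translation invariant, then
$\cR(\cK_\cC)$ is a factor of type {\rm III}$_1$.
\end{itemize}
\end{Thm}

\begin{proof}
We may place the apex of $\cC$ at the origin.

$(i)$. By \eqref{eq:apex} and Proposition \ref{prop:loc},
$\cN(\cC)\subset\cK_W$ for every $W\supset\cC$. So $\cK_\cC$ contains the
cyclic subspace $\cN(\cC)$, and it is contained in a standard one.

$(ii)$. The inclusion $\subset$ is trivial. Let $\xi\in\bigcap_i\cK_{W_i}$,
and consider $u(f)=\Im(\xi,\psi_{m,Q,v}(f))$, a solution of the
Klein--Gordon equation by \eqref{eq:kg}. By \eqref{eq:apex} and Proposition
\ref{prop:loc}, $\cN(W_i')\subset\cK_{W_i'}=\cK_{W_i}'$, so $u$ vanishes on
each $W_i'$. If $W\supset\cC$, then also $W^0\supset\cC$, and $u$ vanishes
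on $(W^0)'$ by Lemma \ref{lem:kg}. Since $m,Q,v$ are arbitrary, Corollary
\ref{cor:iso} gives
\[
\xi\in\cN((W^0)')'=\cK_{(W^0)'}'=\cK_{W^0}\subset\cK_W .
\]

$(iii)$. For $a\in\cC$ we have $\cC+a\subset\cC$, hence
$U(a)\cK_\cC\subset\cK_\cC$, and Proposition \ref{prop:type} applies. Let
$S$ and $\De$ refer to $\cK_\cC$. As $\cK_\cC\cap\cK_\cC'=\{0\}$, the
number $1$ is not an eigenvalue of $\De$. If it were outside the spectrum,
every vector would be of the form
\[
(1-\De)\alpha=(1+S)\alpha-(1+S^*)S\alpha\in\cK_\cC+\cK_\cC',
\qquad\alpha\in D(\De),
\]
which is excluded. Now apply {\bf (C)}.
\end{proof}

\begin{rem}\label{rem:null}
In \cite{BGL} the hypothesis of $(iii)$ is worded as the absence of the
trivial representation. The irreducible positive energy representations
considered there are the massive, the finite helicity and the continuous
spin ones. Those with trivial translations are classed apart, as having
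null energy (\cite[Appendix A]{BGL}, cf.\ also \cite{Gu}). For direct
integrals of the former and of the trivial representation, the two
hypotheses coincide.

Our proof of $(i)$ and $(ii)$ covers the null energy representations as
well. On the other hand, $(iii)$ can fail for them. For $d=2$, let the
translations act trivially on $\mathbb C^2$, and put
$U(\La(t))=\mathrm{diag}(e^{it},e^{-it})$, $U(R)(z,w)=(\bar w,\bar z)$. The
trivial representation does not occur, yet the wedge algebras are of type
I. For $d\ge3$, the type in null energy representations is not covered by
the proof of \cite[Theorem 4.4]{BGL}, and we make no claim about it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} H. Araki, \emph{Von Neumann algebras of local observables for
free scalar field}, J. Math. Phys. {\bf 5} (1964), 1--13.

\bibitem{BN} D. Belti\c t\u a, K.-H. Neeb, \emph{Crowned Lie groups and
nets of real subspaces}, arXiv:2506.16422.

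\bibitem{BW} J. J. Bisognano, E. H. Wichmann, \emph{On the duality
condition for a Hermitian scalar field}, J. Math. Phys. {\bf 16} (1975),
985--1007.

\bibitem{Bo1} H.-J. Borchers, \emph{\"Uber die Vollst\"andigkeit
lorentzinvarianter Felder in einer zeitartigen R\"ohre}, Nuovo Cimento
{\bf 19} (1961), 787--793.

\bibitem{Bo2} H.-J. Borchers, \emph{The CPT-theorem in two-dimensional
theories of local observables}, Commun. Math. Phys. {\bf 143} (1992),
315--332.

\bibitem{BGL} R. Brunetti, D. Guido, R. Longo, \emph{Modular localization
and Wigner particles}, Rev. Math. Phys. {\bf 14} (2002), 759--785,
arXiv:math-ph/0203021.

\bibitem{Dr} W. Driessler, \emph{On the type of local algebras in quantum
field theory}, Commun. Math. Phys. {\bf 53} (1977), 295--297.

\bibitem{FG1} F. Figliolini, D. Guido, \emph{The Tomita operator for the
free scalar field}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 51}
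(1989), 419--435.

\bibitem{FG2} F. Figliolini, D. Guido, \emph{On the type of second
quantization factors}, J. Operator Theory {\bf 31} (1994), 229--252.

\bibitem{FNO} J. Frahm, K.-H. Neeb, G. \'Olafsson, \emph{Nets of standard
subspaces on non-compactly causal symmetric spaces}, arXiv:2303.10065.

\bibitem{Gu} D. Guido, \emph{Modular theory for the von Neumann algebras of
local quantum physics}, arXiv:0812.1511.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{Lo1} R. Longo, \emph{Notes on algebraic invariants for
non-commutative dynamical systems}, Commun. Math. Phys. {\bf 69} (1979),
195--207.

\bibitem{Lo2} R. Longo, \emph{Real Hilbert subspaces, modular theory,
$SL(2,\R)$ and CFT}, in: Von Neumann Algebras in Sibiu, Theta, 2008,
33--91.

\bibitem{MN} V. Morinelli, K.-H. Neeb, \emph{From local nets to Euler
elements}, arXiv:2312.12182.

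\bibitem{MSY} J. Mund, B. Schroer, J. Yngvason, \emph{String-localized
quantum fields and modular localization}, Commun. Math. Phys. {\bf 268}
(2006), 621--672.

\bibitem{Ne} K.-H. Neeb, \emph{Nets of real subspaces on homogeneous spaces
and Algebraic Quantum Field Theory}, arXiv:2511.09360.

\bibitem{Si} T. Simon, \emph{Polynomial growth of holomorphic extensions of
orbit maps of $K$-finite vectors at the boundary of the crown},
arXiv:2403.13572.

\bibitem{SW} R. F. Streater, A. S. Wightman, \emph{PCT, Spin and
Statistics, and All That}, Benjamin, 1964.

\bibitem{Wi} H.-W. Wiesbrock, \emph{A comment on a recent work of
Borchers}, Lett. Math. Phys. {\bf 25} (1992), 157--159.

\end{thebibliography}
\end{document}
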